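\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Db}{\sfD^{\mathrm{b}}}
\newcommand{\Dc}{\sfD^{\mathrm{c}}}
\newcommand{\Dqb}{\sfD^{q\text{-}\mathrm{b}}}
\newcommand{\Dib}{\sfD^{i\text{-}\mathrm{b}}}
\newcommand{\Dsg}{\sfD_{\mathrm{sg}}}
\newcommand{\Dcosg}{\sfD_{\mathrm{cosg}}}
\newcommand{\cD}{\mathcal{D}}
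\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\finbuilds}{\models}
\newcommand{\builds}{\vdash}

\title[Koszul duality without Gorenstein hypotheses]{Koszul duality for
singularity categories without Gorenstein hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the bounded derived category of a proxy-regular ring spectrum
without choosing a normalization, and prove that it is dual to that of the
Koszul dual ring. The duality exchanges the singularity and cosingularity
categories and needs no Gorenstein hypothesis. Under mild connectivity
conditions our category is the one defined by Greenlees and Stevenson, so their
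duality theorem extends to non-Gorenstein rings. In general the two categories
differ, and the change is necessary: the statement in terms of normalizations
fails for the $p$-adic cochains on a cyclic group, and for a graded algebra of
dimension eighteen.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aspiration}
The BGG correspondence turns the singularities of an exterior algebra into the
projective geometry of a polynomial ring. Greenlees and Stevenson \cite{GS}
proposed an extension to a ring spectrum $R\lra k$ and its Koszul dual
$\cE=\Hom_R(k,k)$. They choose a \emph{normalization} $q\colon S\lra R$, which
is a map making $R$ and $k$ small over $S$, and take as bounded derived
category
\[
\Dqb(R)=\{M \mid M \text{ is small over } S\}.
\]
The cofibre $Q$ of $q$ gives a map $i\colon\cD=\Hom_Q(k,k)\lra\cE$. Their main
theorem \cite[Theorems 9.1 and 9.10]{GS} supposes that $R$ and $S$ are complete,
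that $S$ and $\cE$ are Gorenstein, and that $q$ is relatively Gorenstein. It
asserts that there is an equivalence $\Dqb(R)\simeq\Dib(\cE)$ under which small
modules on each side match modules finitely built from $k$ on the other.

Many local rings and spaces are not Gorenstein, and a normalization of a ring
spectrum may be hard to find. Our aim is a theorem that needs neither. We keep
only proxy-regularity, the substitute for the Noetherian condition introduced in
\cite{DGI} and used throughout \cite{GS}.

We make one convention that \cite{GS} does not: our rings are algebras over a
commutative ring spectrum $A$, and $k$ has finite length over $\pi_*A$. This
costs nothing if $k$ is a finite field, if $R$ is an augmented $k$-algebra, or
if $R$ is commutative with residue field $k$. We call a module \emph{finite} if
its homotopy has finite length over $\pi_*A$.

\subsection{The definition}
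A module over a complete local ring is finitely generated exactly when it is
complete and has Koszul homology of finite length. A proxy-regular ring has an
analogue $K$ of the Koszul complex, so we may put
\[
\Db(R)=\{M\mid M \text{ is complete and } K\otimes_RM \text{ is finite}\}.
\]
This does not depend on $K$. It contains $k$ and the completion $\hat R$ of $R$,
and we define
\[
\Dsg(R)=\Db(R)/\thick(\hat R),\qquad \Dcosg(R)=\Db(R)/\thick(k).
\]
For complete local rings, and for cochains on a connected space with Noetherian
cohomology, $\Db(R)$ consists of the modules with finitely generated homotopy.

\subsection{Koszul duality}
With this definition the duality holds for every proxy-regular ring.

\begin{thmA}[\ref{thm:main}, \ref{cor:sg}]
If $R$ is proxy-regular, then $\cE$ is proxy-regular and complete, and
$\Hom_R(-,k)$ gives an equivalence
\[
\Db(R)^{\op}\simeq\Db(\cE)
\]
taking $\hat R$ to $k$ and $k$ to $\cE$. It induces equivalences
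\[
\Dsg(R)^{\op}\simeq\Dcosg(\cE)\quad\text{and}\quad
\Dcosg(R)^{\op}\simeq\Dsg(\cE).
\]
\end{thmA}

The covariant functor $\Hom_R(k,-)$ of \cite{GS} is also an equivalence when $R$
is commutative or Gorenstein (Theorem~\ref{thm:covariant}). The Gorenstein
condition is what makes it take $R$ to a suspension of $k$.

\subsection{Comparing the definitions}
We say that a ring satisfies \emph{d\'evissage} if $k$ finitely builds every
finite module over it. This condition governs the comparison with \cite{GS}.

\begin{thmB}[\ref{lem:dev}, \ref{prop:regular}, \ref{thm:normalized}]
Let $q\colon S\lra R$ be a normalization whose cofibre $Q$ is a ring, and
suppose $S$ is complete. If $Q$ and $\Hom_S(k,k)$ satisfy d\'evissage, then
\[
\Dqb(R)^{\op}=\Db(R)^{\op}\simeq\Db(\cE)=\Dib(\cE).
\]
D\'evissage holds for both rings if each of $S$ and $Q$ is either connective
with $\pi_0$ local, or coconnective with $\pi_0=k$.
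\end{thmB}

This recovers the equivalences of \cite{GS} for complete local rings, rational
spaces, $C^*(BG;k)$ and connective ring spectra, and removes their Gorenstein
and orientability assumptions.

One would like to omit d\'evissage as well. It is not among the hypotheses of
\cite{GS}, but it is used there: \cite[Lemma 9.2]{GS} shows that certain modules
are finite, and \cite[Lemma 9.3]{GS} needs them to be finitely built from $k$.
We show that it cannot be omitted.

\begin{thmC}[\ref{thm:padic}, \ref{cor:padic}, \ref{thm:nine}, \ref{cor:eighteen}]
\leavevmode
\begin{enumerate}
\item The commutative ring $C^*(BC_p;\Zp)$ has two complete, relatively
Gorenstein normalizations with different categories $\Dqb$.
\item Over any field there is a graded algebra of dimension nine, with zero
differential and nilpotent augmentation ideal, which does not satisfy
d\'evissage.
\end{enumerate}
Each gives a counterexample to the main theorem of \cite{GS} in the generality
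stated there.
\end{thmC}

\subsection{Earlier work}
The Morita theory we use is that of Dwyer, Greenlees and Iyengar \cite{DG,DGI},
and the passage of proxy-smallness to $\cE$ is a variant of \cite[4.17]{DGI}.
Our definition is modelled on the descriptions of dualizable complete or torsion
objects in \cite[Theorem 8.6]{HS} and \cite{BIKP}. Matlis duality under
proxy-smallness hypotheses is studied in \cite{DGI,PW}.

The exchange of small modules with those finitely built from $k$ is well known;
see for instance \cite{BM}. For differential graded algebras over a field it has
been extended to categories of finite dimensional modules through the theory of
reflexivity \cite{KS,BGO}. Gao and Gao \cite{GG} use that theory to compare the
singularity category of a proper algebra with the boundary category of a smooth
Koszul dual. Theorem~A allows both rings to be infinite and singular, and needs
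neither a ground field nor any connectivity.

The conclusion of Theorem~C(2) should be compared with the positive results of
\cite{KN,BGO}, and with Efimov's module that has finite dimensional homology but
no finite dimensional model \cite[Theorem 5.4]{Ef}. Our module is not even in
the thick subcategory generated by those that have such a model.

\subsection{Contents}
Section~\ref{sec:sundries} fixes notation and Section~\ref{sec:fg} gives the
definition. Section~\ref{sec:relations} proves two commutation relations, from
which Section~\ref{sec:duality} deduces Theorem~A. Normalizations appear in
Section~\ref{sec:normalization}. Section~\ref{sec:examples} contains the
examples, including those of Theorem~C, and Section~\ref{sec:glossary} is a
glossary.

\section{Sundries}\label{sec:sundries}

We fix a commutative ring spectrum $A$, and `ring' means associative
$A$-algebra. Discrete rings and differential graded algebras are viewed as ring
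spectra. Modules are left modules unless we say otherwise, and functors are
derived. We write $X_*=\pi_*X$, and $\Dc(R)=\thick(R)$ for the small
$R$-modules.

As in \cite{GS}, $X\finbuilds Y$ means that $Y$ is in the thick subcategory
generated by $X$, and $X\builds Y$ that it is in the localizing subcategory.
Thomason's Localization Theorem \cite[Theorem 2.1]{N} says that if $X$ and $Y$
are small and $X\builds Y$, then $X\finbuilds Y$. For a small right $R$-module
$K$ we put $K^*=\Hom_{R^{\op}}(K,R)$, so that
$K\otimes_RM\simeq\Hom_R(K^*,M)$.

An $A$-module $X$ is \emph{finite} if $X_*$ has finite length as a graded
$A_*$-module. Let $I$ be the graded injective hull of the sum of the modules
$A_*/\mathfrak n$, where $\mathfrak n$ runs through the maximal homogeneous
ideals. Brown representability gives an $A$-module $I_A$ such that
$X^\vee=\Hom_A(X,I_A)$ has homotopy $\Hom_{A_*}(X_*,I)$. Since $I$ is an
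injective cogenerator and the dual of a simple module is simple, we have the
usual properties of Matlis duality.
\begin{itemize}
\item $X^\vee\simeq0$ if and only if $X\simeq0$.
\item $X^\vee$ is finite if and only if $X$ is finite. In that case they have
the same length, and $X\lra X^{\vee\vee}$ is an equivalence.
\end{itemize}

\section{Proxy-regularity and finite generation}\label{sec:fg}

\subsection{Proxies}
Throughout, a ring $R$ comes with a finite module $k$, its \emph{residue
module}, and we write $\ell=k^\vee$ for the dual right module. We say $k$ is a
\emph{residue field} if it arises from a ring map $R\lra k$ to a field and
$A_0\lra k$ is surjective. Then $\ell$ is a one dimensional $k$-module, so it is
just $k$ with its right action. We allow general residue modules because $\cE$
need not map to $k$.

\begin{defn}[\cite{DGI}]\label{defn:proxy}
A \emph{proxy} is a right $R$-module $K$ such that $R\finbuilds K$,
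$\ell\finbuilds K$ and $K\builds\ell$. The ring $R$ is \emph{proxy-regular} if
it has a proxy, and \emph{g-regular} if $\ell$ is small, and so is itself a
proxy.
\end{defn}

A proxy is finite. By Thomason's theorem any two proxies finitely build each
other.

\subsection{Completeness}

\begin{defn}\label{defn:complete}
An $R$-module $Z$ is \emph{null} if $\ell\otimes_RZ\simeq0$. An $R$-module $M$
is \emph{complete} if $\Hom_R(Z,M)\simeq 0$ for all null $Z$.
\end{defn}

\begin{lem}\label{lem:null}
\leavevmode
\begin{enumerate}
\item A module $Z$ is null if and only if $\Hom_R(Z,k)\simeq0$. If $K$ is a
proxy, this is also equivalent to $K\otimes_RZ\simeq0$.
\item The complete modules form a thick subcategory, which contains $k$ and is
closed under homotopy limits.
\item A map between complete modules with null cone is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $\Hom_R(Z,k)\simeq(\ell\otimes_RZ)^\vee$, and $K$ and $\ell$
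build each other. Part (2) follows from (1) and the definition. In (3) the cone
is both null and complete, so its identity map is zero.
\end{proof}

\subsection{Finitely generated modules}

\begin{defn}\label{defn:Db}
If $R$ has a proxy $K$, its \emph{bounded derived category} $\Db(R)$ is the
thick subcategory of complete modules $M$ such that $K\otimes_RM$ is finite.
\end{defn}

This is independent of $K$, since any two proxies finitely build each other. It
contains $k$, and it contains $R$ if $R$ is complete.

\begin{rem}\label{rem:base}
For a residue field, $\Db(R)$ is unchanged on replacing $A$ by a commutative
$A$-algebra $A'$ over which $R\lra k$ is defined. Indeed, a homogeneous element
of $A'_*$ with non-zero image in $k$ acts invertibly on $K$, and hence on
$K\otimes_RM$. If the latter is finite over $A'$, its composition factors are
therefore shifts of $k$, and it is finite over $A$. The converse is clear.
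\end{rem}

\subsection{Noetherian coefficients}
The definition gives the expected answer when there is one.

\begin{prop}\label{prop:noeth}
Let $R\lra k$ be a map of commutative ring spectra with $k$ a residue field.
Suppose $R_*$ is Noetherian, graded local with maximal ideal
$\fm=(x_1,\ldots,x_r)$, and $\fm$-adically complete in each degree. Suppose that
$k$ finitely builds $K=R/x_1\otimes_R\cdots\otimes_RR/x_r$. Then $K$ is a proxy,
$R$ is complete, and
\[
\Db(R)=\{M\mid M_* \text{ is finitely generated over } R_*\}.
\]
\end{prop}

\begin{proof}
We may take $A=R$. The module $K\otimes_Rk$ is a non-zero sum of suspensions of
$k$, so $K\builds k$ and $K$ is a proxy.

Each $R[1/x_j]$ is null. Conversely, the stable Koszul complex on
$x_1,\ldots,x_r$ is built from $K$, so it annihilates any null module, and that
module is therefore built from the $R[1/x_j]$. Hence $M$ is complete if and only
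if $\Hom_R(R[1/x_j],M)\simeq0$ for all $j$. By the Milnor sequence, this says
that $\lim$ and $\lim^1$ vanish on the tower $(M_*,x_j)$ given by multiplication
by $x_j$.

If $M_*$ is finitely generated then these groups vanish, because $R_*$ is
complete. Moreover $(K\otimes_RM)_*$ is finitely generated and killed by a power
of $\fm$, so $M\in\Db(R)$.

For the converse, by descending induction on $r$ it suffices to show that if $M$
is complete and $(M/x_j)_*$ is finitely generated, then so is $M_*$. Choose a
finitely generated submodule $N\subseteq M_*$ mapping onto $M_*/x_jM_*$, and put
$C=M_*/N$. The exact sequence
\[
0=\lim(M_*,x_j)\lra\lim(C,x_j)\lra{\lim}^1(N,x_j)=0
\]
shows that $\lim(C,x_j)=0$. Since $x_j$ acts surjectively on $C$, we get $C=0$.
\end{proof}

\section{Commutation relations}\label{sec:relations}

Put $\cE=\Hom_R(k,k)$. Then $k$ is a module over $R\otimes_A\cE$, and we take it
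as the residue module of $\cE$ as well. For an $R$-module $M$ and an
$\cE$-module $X$, write
\[
M^!=\Hom_R(M,k)\quad\text{and}\quad X^!=\Hom_{\cE}(X,k).
\]
These are modules over $\cE$ and $R$ respectively, and there is an adjunction
\begin{equation}\label{eq:adj}
\Hom_R(M,X^!)\simeq\Hom_{\cE}(X,M^!).
\end{equation}
We denote both units by $\eta$, so that $(\eta_M)^!\circ\eta_{M^!}$ is the
identity of $M^!$, and similarly for $X$.

\begin{lem}\label{lem:dualcomplete}
The modules $M^!$ and $X^!$ are complete.
\end{lem}

\begin{proof}
If $Z$ is a null $R$-module, then $Z^!\simeq0$ by Lemma~\ref{lem:null}(1), and
so $\Hom_R(Z,X^!)\simeq0$ by \eqref{eq:adj}. The argument for $M^!$ is the same.
\end{proof}

The next result says that, after tensoring with a proxy, Koszul duality becomes
Matlis duality.

\begin{prop}\label{prop:relations}
Let $K$ be a proxy for $R$. The right $\cE$-module
\[
L=(K\otimes_Rk)^\vee\simeq\Hom_R(k,K^\vee)
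\]
is a proxy for $\cE$, and for all $M$ and $X$ there are equivalences
\begin{align}
L\otimes_{\cE}M^!&\simeq(K\otimes_RM)^\vee,\label{eq:rel1}\\
K\otimes_RX^!&\simeq(L\otimes_{\cE}X)^\vee.\label{eq:rel2}
\end{align}
\end{prop}

\begin{proof}
The exact functor $T\mapsto(T\otimes_Rk)^\vee\simeq\Hom_R(k,T^\vee)$ on right
$R$-modules takes $R$ to $\ell$, $\ell$ to $\cE$, and $K$ to $L$. Applying it to
$\ell\finbuilds K$ and $R\finbuilds K$ gives $\cE\finbuilds L$ and
$\ell\finbuilds L$.

To see that $L\builds\ell$, take the cellularization triangle of left
$R$-modules
\[
\Gamma\lra R\lra U,\qquad K^*\builds\Gamma,\quad \Hom_R(K^*,U)\simeq0.
\]
The module $U$ is null, so $\ell\simeq\ell\otimes_R\Gamma$ as right
$\cE$-modules. This is built from
$\ell\otimes_RK^*\simeq\Hom_{R^{\op}}(K,\ell)\simeq L$. Thus $L$ is a proxy.

For a right $R$-module $T$, composition gives a natural map
\[
\Hom_R(k,T^\vee)\otimes_{\cE}\Hom_R(M,k)\lra\Hom_R(M,T^\vee)
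\simeq(T\otimes_RM)^\vee.
\]
It is an equivalence for $T=\ell$, since $\ell^\vee\simeq k$, and hence for
$T=K$. This is \eqref{eq:rel1}.

Finally, since $K$ is small, $K\otimes_Rk$ is finite and so equivalent to
$L^\vee$. Using the smallness of $K$ again,
\[
K\otimes_R\Hom_{\cE}(X,k)\simeq\Hom_{\cE}(X,K\otimes_Rk)
\simeq\Hom_{\cE}(X,L^\vee)\simeq(L\otimes_{\cE}X)^\vee.\qedhere
\]
\end{proof}

\section{Koszul duality and singularity categories}\label{sec:duality}

\subsection{A duality of bounded derived categories}
Write $\hat R=R^{!!}=\Hom_{\cE}(k,k)$.

\begin{thm}\label{thm:main}
If $R$ is proxy-regular, then $\cE$ is proxy-regular and complete, and the two
functors $(-)^!$ restrict to quasi-inverse equivalences
\[
\Db(R)^{\op}\simeq\Db(\cE).
\]
They exchange $k$ with $\cE$, and $\hat R$ with $k$. The map $R\lra\hat R$ is an
equivalence if and only if $R$ is complete.
\end{thm}

The main point is biduality, which comes down to comparing lengths.

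\begin{lem}\label{lem:bidual}
If $K\otimes_RM$ is finite, then $M^!\in\Db(\cE)$, $M^{!!}\in\Db(R)$, and
$\eta_M\colon M\lra M^{!!}$ has null cone. The same holds for $\cE$-modules,
with the roles of $(R,K)$ and $(\cE,L)$ reversed.
\end{lem}

\begin{proof}
By \eqref{eq:rel1} and \eqref{eq:rel2}, the four modules
\[
K\otimes_RM,\quad L\otimes_{\cE}M^!,\quad K\otimes_RM^{!!},\quad
L\otimes_{\cE}M^{!!!}
\]
are finite of the same length. With Lemma~\ref{lem:dualcomplete} this proves the
first two claims.

The map $\eta_{M^!}$ has left inverse $(\eta_M)^!$. Hence
$L\otimes_{\cE}\eta_{M^!}$ is a split monomorphism between finite modules of
equal length, and so is an equivalence. Thus $\eta_{M^!}$ is a map of complete
modules with null cone, and it is an equivalence by Lemma~\ref{lem:null}(3). It
follows that $(\eta_M)^!$ is an equivalence, so the cone of $\eta_M$ is null by
Lemma~\ref{lem:null}(1).

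Everything used in this argument is symmetric in $(R,K)$ and $(\cE,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $\cE$ is proxy-regular by Proposition~\ref{prop:relations}, and
complete because $\cE=k^!$. By Lemma~\ref{lem:bidual} the two functors preserve
the bounded derived categories. On these categories the units are maps of
complete modules with null cone, and so are equivalences.

Since $K$ is finite, Lemma~\ref{lem:bidual} applies to $M=R$. Thus $\hat R$ lies
in $\Db(R)$ and $R\lra\hat R$ has null cone. This gives $\hat R^!\simeq R^!=k$,
and also the last assertion.
\end{proof}

\subsection{Singularity and cosingularity categories}

\begin{defn}\label{defn:sg}
For a proxy-regular ring $R$ we put
\[
\Dsg(R)=\Db(R)/\thick(\hat R)\quad\text{and}\quad\Dcosg(R)=\Db(R)/\thick(k).
\]
\end{defn}

When $R$ is complete, the first is the quotient by $\Dc(R)$.

\begin{cor}\label{cor:sg}
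For every proxy-regular ring $R$ there are equivalences
\[
\Dsg(R)^{\op}\simeq\Dcosg(\cE)\quad\text{and}\quad
\Dcosg(R)^{\op}\simeq\Dsg(\cE).
\]
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} matches $\thick(\hat R)$ with $\thick(k)$, and
$\thick(k)$ with $\Dc(\cE)$.
\end{proof}

\subsection{The covariant form}\label{ssec:covariant}
We call $R$ \emph{balanced} if it has a proxy $K$ such that the left module
$J=K^*$ satisfies $k\finbuilds J$ and $J\builds k$. In that case $Z$ is null if
and only if $\Hom_R(k,Z)\simeq0$, so completeness is the notion associated with
$k$-cellularization, as in \cite{DG,GS}. There are two sources of balanced
rings.

First, suppose $R\lra k$ is a map of commutative ring spectra to a residue field
and $K$ is a proxy. Then $K^*$ is a retract of $K^*\otimes_RK\otimes_RK^*$, so
$K\finbuilds K^*$, and likewise $K^*\finbuilds K$. Hence $R$ is balanced.

Second, suppose $R$ is proxy-regular and Gorenstein on both sides. This means
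that $(R,k)$ has a proxy $K$, that $(R^{\op},\ell)$ has a proxy $J'$, and that
$\Hom_R(k,R)$ and $\Hom_{R^{\op}}(\ell,R)$ are suspensions of $\ell$ and $k$
respectively. Dualizing gives $k\finbuilds K^*$ and $\ell\finbuilds J'^*$. By
Thomason's theorem $K\finbuilds J'^*$, so $K^*\finbuilds J'$, which builds $k$.
Again $R$ is balanced.

\begin{thm}\label{thm:covariant}
If $R$ is balanced, then $\cE^{\op}$ is proxy-regular with residue module
$\ell$, and $E=\Hom_R(k,-)$ restricts to an equivalence
\[
\Db(R)\simeq\Db(\cE^{\op})
\]
taking $k$ to $\cE$ and $\hat R$ to $k^{\#}=\Hom_R(k,R)$.
\end{thm}

\begin{proof}
The module $J=K^*$ is a proxy for $(R^{\op},\ell)$, whose Koszul dual is
$\cE^{\op}$ by Matlis duality. Proposition~\ref{prop:relations} shows that
$J^!\simeq K\otimes_Rk$ is a proxy for $(\cE^{\op},\ell)$.

The functor $E$ has left adjoint $T=-\otimes_{\cE}k$. The null right
$\cE$-modules are those killed by $T$, so $EM$ is always complete. We have
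\[
K\otimes_RTX\simeq X\otimes_{\cE}J^!\quad\text{and}\quad
EM\otimes_{\cE}J^!\stackrel{\simeq}{\lra}\Hom_R(J,M)\simeq K\otimes_RM.
\]
Here the arrow is composition, which is an equivalence because $k\finbuilds J$.
It follows that $E$ maps $\Db(R)$ to $\Db(\cE^{\op})$, and that the counit
$TEM\lra M$ has null cone. By the triangle identity, the unit $X\lra ETX$ has
null cone too.

For complete $M$ and $N$ we now have
\[
\Hom_{\cE^{\op}}(EM,EN)\simeq\Hom_R(TEM,N)\simeq\Hom_R(M,N).
\]
Given $X\in\Db(\cE^{\op})$, the module $K\otimes_RTX$ is finite. By
Lemma~\ref{lem:bidual}, $M=(TX)^{!!}$ lies in $\Db(R)$ and $TX\lra M$ has null
cone. The composite $X\lra ETX\lra EM$ is then a map of complete modules with
null cone, and hence an equivalence. Finally, $E$ kills null modules, so
$E\hat R\simeq ER$.
\end{proof}

When $R$ is Gorenstein, $k^{\#}$ is, up to suspension, the right $\cE$-module
that \cite{GS} calls $k$. Outside that case one has to reverse arrows: a
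covariant equivalence taking $k$ to $\cE$ and $R$ to a suspension of $\ell$
forces $\Hom_R(k,R)_*$ to be a shift of $\ell_*$.

\section{Dependence on normalization}\label{sec:normalization}

\subsection{D\'evissage}

\begin{defn}\label{defn:dev}
A ring $B$ with residue module $k$ satisfies \emph{d\'evissage} if $k$ finitely
builds every finite $B$-module.
\end{defn}

By Matlis duality, this is equivalent to the same condition for $\ell$ and right
modules. The following criteria are familiar; compare \cite[Section 3]{DGI} and
\cite{KN}.

\begin{lem}\label{lem:dev}
Suppose $k_*$ is concentrated in degree zero and is a quotient field of $A_0$.
Then $B$ satisfies d\'evissage if either
\begin{itemize}
\item[(a)] $B$ is connective and $B_0$ is local, or
\item[(b)] $B$ is coconnective and $B_0=k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be a finite $B$-module. In both cases a graded field occurring as a
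composition factor of $X_*$ vanishes on one side of degree zero, and so is
concentrated in degree zero. Hence $X_*$ is bounded. In case (a), $k$ is the
only simple $B_0$-module, and the Postnikov tower of $X$ gives the result.

For (b) we first prove the following for $B$-modules $N$ and $Y$.
\begin{equation}\label{eq:conn}
\text{If $N_j=0$ for $j>m$ and $Y$ is connective, then $\Hom_B(N,Y)$ is
$(-m)$-connective.}
\end{equation}
Choose generators for $N_*$ such that those of degree $m$ form a basis of $N_m$.
The cofibre of the resulting map from a free module again has no homotopy above
degree $m$. Iterating, we see that $N$ is a sequential colimit whose layers are
sums of modules $\Sigma^jB$ with $j\leq m$. Thus $\Hom_B(N,Y)$ is the limit of a
tower with $(-m)$-connective fibres, which proves \eqref{eq:conn}.

Now suspend $X\neq0$ so that it is connective with $X_0\neq0$. The fibre of
$B\lra k$ has no homotopy above degree $-1$. By \eqref{eq:conn}, a non-zero
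element of $X_0$ extends to a map $k\lra X$. Its cofibre has smaller length than
$X$, and we finish by induction.
\end{proof}

\begin{prop}\label{prop:regular}
Let $S$ be g-regular and complete, and put $\cF=\Hom_S(k,k)$. Then
$\Dc(S)\subseteq\Db(S)$, with equality if and only if $\cF$ satisfies
d\'evissage. When $k$ is a residue field, equality holds in each of the
following cases:
\begin{itemize}
\item[(a)] $S$ is connective;
\item[(b)] $S$ is coconnective and $S_0=k$;
\item[(c)] $S\lra k$ is a map of commutative ring spectra and $S_*$ is a
complete regular graded local ring.
\end{itemize}
\end{prop}

\begin{proof}
Taking $K=\ell$ in Proposition~\ref{prop:relations} gives $L=\cF$. Hence $\cF$
is finite, every $\cF$-module is complete, and $\Db(\cF)$ consists of the finite
modules. Theorem~\ref{thm:main} matches $\Dc(S)$ with
$\thick(k)\subseteq\Db(\cF)$, and this gives the first statement.

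In case (a), $\cF$ is coconnective with $\cF_0=k$. In case (b), $\cF$ is
connective by \eqref{eq:conn}. The ring $\cF_0$ is Artinian, and it has no
non-trivial idempotents since $k$ is indecomposable, so it is local. In both
cases Lemma~\ref{lem:dev} applies.

In case (c), apply Proposition~\ref{prop:noeth} to a regular system of
parameters, for which $K\simeq k$. A module with finitely generated homotopy is
small, by induction on the projective dimension of its homotopy.
\end{proof}

\subsection{Restriction}
Since our rings need not be commutative, we must specify sides.

\begin{defn}\label{defn:norm}
A map $q\colon S\lra R$ is a \emph{normalization} if $\ell$ is small as a right
$S$-module and $R$ is small as a left $S$-module. It is \emph{local} if
$\ell\finbuilds\ell\otimes_SR$ as right $R$-modules. We write $\Dqb(R)$ for the
$R$-modules $M$ such that $q^*M$ is small over $S$.
\end{defn}

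For a normalization, $\ell\otimes_SR$ is finite, so locality is automatic when
$R$ satisfies d\'evissage. It excludes maps such as $k\lra k\times k$.

\begin{lem}\label{lem:restrict}
Let $q\colon S\lra R$ be a map such that $\ell$ is small over $S$ and finitely
builds $K=\ell\otimes_SR$ over $R$. Then $K$ is a proxy for $R$, and
$M\in\Db(R)$ if and only if $q^*M\in\Db(S)$.
\end{lem}

\begin{proof}
The module $K$ is small. The bar resolution builds $\ell$ from the right
$R$-modules $T_0=K$ and $T_{n+1}=T_n\otimes_SR$. If $K\finbuilds T_n$, then
$\ell\finbuilds T_n$ over $S$, and so $K\finbuilds T_{n+1}$. Thus
$K\builds\ell$, and $K$ is a proxy.

Since $K\otimes_RM\simeq\ell\otimes_Sq^*M$, the two finiteness conditions agree,
and $q^*$ preserves null modules. If $Z$ is a null $S$-module then
$K\otimes_SZ\simeq0$, because $\ell\finbuilds K$. Thus $R\otimes_SZ$ is null,
and by adjunction $q^*$ preserves complete modules. This proves one implication.

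Conversely, suppose $q^*M\in\Db(S)$. By Lemma~\ref{lem:bidual} the map
$M\lra M^{!!}$ has null cone. After restriction to $S$ both ends are complete,
so it is an equivalence, and $M\in\Db(R)$.
\end{proof}

\begin{cor}\label{cor:independent}
If $q\colon S\lra R$ is a local normalization and $S$ is complete, then $R$ is
proxy-regular and complete, and $\Dqb(R)\subseteq\Db(R)$. Equality holds if
$\Hom_S(k,k)$ satisfies d\'evissage. In particular, all such normalizations of
the kinds (a), (b), (c) in Proposition~\ref{prop:regular} define the same
category.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:restrict} with Proposition~\ref{prop:regular}, noting
that $R\in\Dqb(R)$.
\end{proof}

\subsection{The dual normalization}
We now place ourselves in the setting of \cite{GS}, without its Gorenstein
conditions.

\begin{thm}\label{thm:normalized}
Let $S\stackrel{q}{\lra}R\stackrel{p}{\lra}Q\lra k$ be ring maps, where $k$ is a
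residue field, $q$ is a normalization, $S$ is complete, and
$Q\simeq k\otimes_SR$ as right $R$-modules. Let $i\colon\cD=\Hom_Q(k,k)\lra\cE$
be the map induced by $p$.

If $Q$ satisfies d\'evissage, then $q$ and $i$ are local normalizations and
$\Dib(\cE)=\Db(\cE)$. If $\cF=\Hom_S(k,k)$ also satisfies d\'evissage, then
$\Dqb(R)=\Db(R)$, and $\Hom_R(-,k)$ gives an equivalence
\[
\Dqb(R)^{\op}\simeq\Dib(\cE)
\]
exchanging small modules with modules finitely built from $k$.
\end{thm}

\begin{proof}
The ring $Q$ is finite, so d\'evissage gives $\ell\finbuilds Q$ as right modules
over $Q$, and hence over $R$. Thus $q$ is local, and $Q$ is a proxy both for $Q$
and for $R$.

Consider first the ring $Q$. Its bounded derived category consists of the finite
modules, and so equals $\thick(k)$. By Theorem~\ref{thm:main},
$\Db(\cD)=\Dc(\cD)$. By Proposition~\ref{prop:relations}, the right $\cD$-module
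$\ell\simeq\Hom_Q(k,Q^\vee)$ is small.

For a $Q$-module $Y$, composition gives a map
\[
\Hom_Q(k,Y)\otimes_{\cD}\cE\lra\Hom_R(k,p^*Y).
\]
It is an equivalence for $Y=k$, and hence for $Y=Q^\vee$. This identifies
$\ell\otimes_{\cD}\cE$ with the proxy $L$ for $\cE$ obtained from $K=Q$.
Lemma~\ref{lem:restrict} therefore applies to $i$, and shows that
$X\in\Db(\cE)$ if and only if $i^*X$ is small. Taking $X=\cE$ shows that $i$ is
a normalization.

The rest follows from Corollary~\ref{cor:independent} and
Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:sharp}
In the two extreme cases d\'evissage is necessary as well as sufficient. If
$S=R$ and $Q=k$, the final equivalence holds if and only if $\cF$ satisfies
d\'evissage, by Proposition~\ref{prop:regular}. If $S=k$ and $Q=R$, it forces
every finite $Q$-module to lie in $\thick(k)$.

If the rings are commutative, the theorem also applies to right modules. With
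Theorem~\ref{thm:covariant} we then obtain a covariant equivalence
$\Dqb(R)\simeq\Dib(\cE^{\op})$. For Gorenstein $R$, this is the equivalence of
\cite{GS}.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Beyond the Gorenstein case}

\begin{ex}{\em (Algebra)}
Let $R$ be any complete commutative Noetherian local ring, with $A=R$. By
Lemma~\ref{lem:dev}(a) and Proposition~\ref{prop:noeth}, $\Db(R)$ is the usual
bounded derived category. Corollary~\ref{cor:sg} identifies the opposite of its
classical singularity category with $\Dcosg(\cE)$.
\end{ex}

\begin{ex}{\em (Cochains)}
Let $X$ be a connected space with $H^*(X;k)$ Noetherian, and put $R=C^*(X;k)$.
By Lemma~\ref{lem:dev}(b) and Proposition~\ref{prop:noeth}, $\Db(R)$ consists of
the modules with finitely generated cohomology. Whenever the Eilenberg--Moore
theorem gives $\cE\simeq C_*(\Omega X;k)$, we obtain
\[
\Dsg(C^*(X))^{\op}\simeq\Dcosg(C_*(\Omega X)),\qquad
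\Dcosg(C^*(X))^{\op}\simeq\Dsg(C_*(\Omega X)).
\]
No normalization of $X$ is needed.

If there is one, it may be used to describe the categories. For a compact Lie
group $G\subseteq U(n)$ we may take $S=C^*(BU(n))$ and $Q=C^*(U(n)/G)$. Both are
coconnective with $\pi_0=k$, so Theorem~\ref{thm:normalized} applies whether or
not the adjoint representation is orientable. In the same way it applies to the
polynomial normalization \cite[Example 3.3]{GS} of any simply connected rational
space with Noetherian cohomology.
\end{ex}

\subsection{Cochains with $p$-adic coefficients}
The condition $S_0=k$ in Proposition~\ref{prop:regular}(b) cannot be relaxed to
$S_0$ being a discrete valuation ring. Let $G=C_p$, embedded in the circle group
$\mathbb T$, and consider
\[
S=C^*(B\mathbb T;\Zp)\stackrel{q}{\lra}R=C^*(BG;\Zp)\lra\Zp\lra k=\Fp.
\]
On homotopy, $q$ is the quotient map $\Zp[c]\lra\Zp[c]/(pc)$, with $c$ in degree
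$-2$.

\begin{thm}\label{thm:padic}
The rings $R$ and $S$ are complete, g-regular and Gorenstein, and $q$ is a
relatively Gorenstein normalization. The $R$-module $\Zp$ lies in
$\Dqb(R)=\Db(R)$, but it is not small.
\end{thm}

\begin{proof}
The Koszul complex $R/p\otimes_RR/c$ is a finite module over $C^*(BG;\Fp)$, so
it is finitely built from $k$ by Lemma~\ref{lem:dev}(b).
Proposition~\ref{prop:noeth} now applies to both $R$ and $S$. They are complete,
and $\Db(R)$ consists of the modules with finitely generated homotopy. Since
$S_*$ is regular, $q$ is a normalization and $\Dqb(R)=\Db(R)$. This category
contains $\Zp$.

The homotopy of $\Hom_S(R,S)$ is a shift of $\Ext^1_{S_*}(R_*,S_*)$, which is
free of rank one over $R_*$. So $\Hom_S(R,S)$ is a suspension of $R$. Similarly
$\Hom_S(k,S)$ is a suspension of $k$, and by adjunction so is $\Hom_R(k,R)$.

Homotopy fixed points take complexes of $\Zp G$-modules to $R$-modules, with
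\[
\Zp^{hG}=R,\qquad(\Zp G)^{hG}\simeq\Zp,\qquad(\Fp G)^{hG}\simeq k.
\]
Since $G$ is a $p$-group, $\Zp\finbuilds\Fp\finbuilds\Fp G$ over $\Zp G$. Hence
$R\finbuilds k$, and $R$ is g-regular. Moreover the K\"unneth map
\[
V^{hG}\otimes_RW^{hG}\lra(V\otimes_{\Zp}W)^{hG}
\]
is an equivalence for $V=\Zp$, and hence for $V=\Fp G$. Taking $W=\Zp G$ shows
that $k\otimes_R\Zp$ is a vector space of dimension $p$ in degree zero.

If $\Zp$ were small over $R$, then $Y=\Zp\otimes_R\Zp$ would be a perfect
complex of $\Zp$-modules, and $Y/p$ and $Y[1/p]$ would have the same Euler
characteristic. We have just seen that the first is $p$. The second is $1$,
because $R[1/p]\simeq\Qp$. Hence $\Zp$ is not small.
\end{proof}

\begin{cor}\label{cor:padic}
The identity of $R$ and the map $q$ are complete, relatively Gorenstein
normalizations which define different categories. For the identity, the
hypotheses of the main theorem of \cite{GS} hold and its conclusion fails.
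\end{cor}

\begin{proof}
The identity defines $\Dc(R)$, which does not contain $\Zp$. This proves the
first statement.

For the second, the only hypothesis left to check is that $\cE$ is Gorenstein,
and Theorem~\ref{thm:covariant} gives
$\Hom_{\cE^{\op}}(k^{\#},\cE)\simeq\Hom_R(R,k)=k$. For the identity
normalization we have $Q=\cD=k$. The singularity category of $R$ in the sense of
\cite{GS} is zero, while the cosingularity category of $\cE$ in that sense is
the quotient of the finite right $\cE$-modules by $\thick(k^{\#})$. By
Theorem~\ref{thm:covariant} this quotient is $\Db(R)/\Dc(R)$, which is non-zero.
It remains non-zero if $k^{\#}$ is replaced by $\ell$, by Theorem~\ref{thm:main}
for $R^{\op}$.
\end{proof}

The same example shows that \cite[Proposition 7.2, Corollaries 7.3 and 7.4]{GS}
need a further hypothesis, such as those of Corollary~\ref{cor:independent}.

\subsection{A graded algebra without d\'evissage}
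One might hope that these problems disappear for formal algebras over a field.
They do not. Let $A=k$ be any field, and put
\[
P=k\langle s,t,y,w\rangle/(ts-st,\ ty-yt,\ ws-sw,\ wy).
\]
We place $w$ in degree $-1$ and the other generators in degree $0$. The leading
words $ts$, $ty$, $ws$, $wy$ have no overlaps. By the diamond lemma \cite{Be},
$P$ has a basis of products $uv$, where $u$ is a word in $s,y$ and $v$ is a word
in $t,w$. By Priddy's theorem \cite{Pr}, a quadratic algebra with such a basis
is Koszul. Its quadratic dual $\Lambda$ has dimension $1+4+4=9$.

Let $S$ be the completion of $P$ by word length, taken in each degree. We view
$S$ and $\Lambda$ as differential graded algebras with zero differential. Write
$\fm^n$ for the ideal of series in words of length at least $n$. The ring $S$ is
the homotopy limit of the modules $S/\fm^n$, so it is complete.

The Koszul resolutions of $k$ on either side remain exact after completion, and
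have the form
\begin{equation}\label{eq:koszul}
0\lra S^4\lra S^4\lra S\lra k\lra0,
\end{equation}
with suitable shifts. Thus $S$ is g-regular. The action of $\Lambda$ on the
Koszul resolution gives $\Hom_S(k,k)\simeq\Lambda$. The residue module is the
trivial $\Lambda$-module, since the inclusion of $k$ as the generator of the
first term is a $\Lambda$-linear quasi-isomorphism.

\begin{thm}\label{thm:nine}
There is a $\Lambda$-module with one dimensional homology which is not finitely
built from $k$.
\end{thm}

The relations give $wt^js^iy=s^iwyt^j=0$ for all $i,j\geq0$. The element
\[
c=\sum_{n\geq0}s^nywt^n\in S_{-1}
\]
therefore satisfies $c^2=0$. Let $N=Se$ be the differential graded module which
is free on one generator $e$ of degree zero, with $de=ce$. We will show that $N$
is in $\Db(S)$ and is not small. For the rest of this subsection, tensor
products and complexes of maps are underived unless marked otherwise.

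\begin{lem}\label{lem:N}
The module $N$ lies in $\Db(S)$, and $k\otimes^{\mathbf L}_SN\simeq k$. If $N$
is small, then it is a direct summand of a semifree differential graded module.
\end{lem}

\begin{proof}
As the homotopy limit of the modules $N/\fm^nN$, the module $N$ is complete. The
resolution \eqref{eq:koszul} is finite, and it stays exact after tensoring with
the free graded module underlying $N$. Hence
$k\otimes^{\mathbf L}_SN\lra k\otimes_SN=k$ is a quasi-isomorphism, and
$N\in\Db(S)$.

Dualizing, the map $\Hom_S(N,Y)\lra\mathbf{R}\!\Hom_S(N,Y)$ is a
quasi-isomorphism for $Y=k$. Let $F$ be a finitely generated semifree module.
The same then holds for $Y=F/\fm^nF$, which has a finite filtration by
suspensions of $k$. Passing to the limit of this surjective tower, it holds for
$Y=F$.

If $N$ is small, it is a retract of some such $F$ in the derived category. By
what we have just proved, the retraction is represented by chain maps
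$N\lra F\lra N$. Their composite fixes the generator of $\Hom_S(N,k)$, so it
sends $e$ to $ue$ with $u\equiv1$ modulo $\fm$. Since $u$ is a unit, the
composite is an isomorphism.
\end{proof}

The obstruction to smallness is a power series of infinite rank. Series of this
kind are used by Ivanov and Mikhailov \cite{IM} to detect discrete homology of a
free pro-$p$ group.

Write $S=B\oplus\fa$, where $B=k[[s,t]]$ and $\fa$ is the ideal of series in
words containing $y$ or $w$. Let $\fa^2$ consist of the \emph{finite} sums of
products of two elements of $\fa$, and let $\KK$ be the field of fractions of
$B$. Consider the graded $\KK$-bimodule
\[
C=\KK\otimes_B(\fa/\fa^2)\otimes_B\KK.
\]

\begin{lem}\label{lem:rank}
The image $\bar c$ of $c$ in $C$ is non-zero.
\end{lem}

\begin{proof}
Otherwise $fcg\in\fa^2$ for some non-zero $f,g\in B$. We look at the component
of $S$ consisting of series in words with exactly one $y$ and one $w$. Identify
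it with $k[[\sigma,\alpha,\beta,\tau]]$ by
\[
s^iys^jt^lwt^m\longmapsto\sigma^i\alpha^j\beta^l\tau^m.
\]
Regard such a series as an infinite matrix over the fraction field of
$k[[\alpha,\beta]]$, with rows indexed by powers of $\sigma$ and columns by
powers of $\tau$.

In a product of two elements of $\fa$, a contribution to this component takes
$y$ from one factor and $w$ from the other. If $w$ comes from the first factor,
the contribution vanishes, because $wt^js^iy=0$. The remaining contribution has
the form $h(\sigma,\alpha,\beta)\,h'(\alpha,\beta,\tau)$, and so has rank at
most one. Every element of $\fa^2$ therefore gives a matrix of finite rank.

On the other hand, $fcg$ corresponds to
\[
f(\sigma,\beta)\,g(\alpha,\tau)\sum_{n\geq0}\sigma^n\tau^n.
\]
Write $g=\sum_{j\geq j_0}g_j(\alpha)\tau^j$ with $g_{j_0}\neq0$. For
$m\geq j_0$, the coefficient of $\tau^m$ is $f(\sigma,\beta)$ times a polynomial
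in $\sigma$ of degree exactly $m-j_0$. These columns are linearly independent,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
There is a ring map from $S$ to the square zero extension $T=\KK\ltimes C$,
taking $c$ to $\bar c$. The bar resolution of the $T$-module $\KK$ is
\[
\mathbf B=\bigoplus_{n\geq0}T\otimes_{\KK}(\Sigma C)^{\otimes_{\KK}n},\qquad
d(1\otimes[c_1|\cdots|c_n])=c_1\otimes[c_2|\cdots|c_n].
\]
The augmentation $\mathbf B\lra\KK$ is a surjective quasi-isomorphism of
$S$-modules.

Suppose that $N$ is small. By Lemma~\ref{lem:N}, the chain map $N\lra\KK$ with
$e\mapsto1$ lifts to $\mathbf B$. The image $b$ of $e$ satisfies $db=\bar cb$.
Let $b_n$ be the component of $b$ in $1\otimes(\Sigma C)^{\otimes n}$. Then
$b_0=1$, and the equation $db=\bar cb$ says that
$b_{n+1}=\pm[\bar c]\otimes b_n$. A tensor product of non-zero vectors over the
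field $\KK$ is non-zero, so Lemma~\ref{lem:rank} gives $b_n\neq0$ for every $n$.
This is impossible for an element of a direct sum.

Thus $N\in\Db(S)$ is not small. By Theorem~\ref{thm:main}, the $\Lambda$-module
$N^!$ is not in $\thick(k)$. Its homology is one dimensional by
Lemma~\ref{lem:N}.
\end{proof}

\begin{cor}\label{cor:eighteen}
Let $R=\Lambda\ltimes\Hom_k(\Lambda,k)$, a graded algebra of dimension eighteen.
The normalization $q\colon k\lra R$ satisfies the hypotheses of the main theorem
of \cite{GS}, but not its conclusion.
\end{cor}

\begin{proof}
The ring $R$ is an augmented $k$-algebra with $\Hom_k(R,k)\cong R$. Its
augmentation ideal is nilpotent, so it is complete. Hence the hypotheses hold.
Here $Q=R$ and $i$ is the identity of $\cE$, so the conclusion would say that
$R$ satisfies d\'evissage. But $\Lambda$ is a retract of $R$ as an augmented
algebra, so $\Lambda$ would then satisfy d\'evissage too, contrary to
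Theorem~\ref{thm:nine}.
\end{proof}

\begin{rem}
The algebra $\Lambda$ is not graded commutative. We do not know whether every
finite dimensional graded commutative local algebra satisfies d\'evissage.
\end{rem}

\section{Glossary}\label{sec:glossary}

\subsection{Rings and maps}
\begin{itemize}
\item \emph{residue module, residue field}: Section~\ref{sec:fg}
\item \emph{proxy, proxy-regular, g-regular}: Definition~\ref{defn:proxy}
\item \emph{balanced}: Section~\ref{ssec:covariant}
\item \emph{d\'evissage}: Definition~\ref{defn:dev}
\item \emph{normalization, local}: Definition~\ref{defn:norm}
\end{itemize}

\subsection{Modules and categories}
\begin{itemize}
\item \emph{finite}: Section~\ref{sec:sundries}
\item \emph{null, complete}: Definition~\ref{defn:complete}
\item $\Db(R)$: Definition~\ref{defn:Db}
\item $\Dsg(R)$, $\Dcosg(R)$: Definition~\ref{defn:sg}
\item $\Dqb(R)$: Definition~\ref{defn:norm}
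\end{itemize}

\begin{thebibliography}{BIKP}

\bibitem[BIKP]{BIKP} D.~Benson, S.~B.~Iyengar, H.~Krause and J.~Pevtsova,
\emph{Local dualisable objects in local algebra}, in Triangulated categories in
representation theory and beyond, Abel Symposia, Springer, 2024.

\bibitem[Be]{Be} G.~M.~Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BM]{BM} A.~J.~Blumberg and M.~A.~Mandell, \emph{Derived Koszul duality
and involutions in the algebraic $K$-theory of spaces}, J. Topol. \textbf{4}
(2011), 327--342.

\bibitem[BGO]{BGO} M.~Booth, I.~Goodbody and S.~Opper, \emph{Reflexive dg
categories in algebra and topology}, arXiv:2506.11213.

\bibitem[DG]{DG} W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and
torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem[DGI]{DGI} W.~G.~Dwyer, J.~P.~C.~Greenlees and S.~Iyengar,
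\emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006),
357--402.

\bibitem[Ef]{Ef} A.~I.~Efimov, \emph{Categorical smooth compactifications and
generalized Hodge-to-de Rham degeneration}, Invent. Math. \textbf{222} (2020),
667--694.

\bibitem[GG]{GG} Y.~Gao and Z.~Gao, \emph{Koszul duality for boundary
categories}, arXiv:2611.02080.

\bibitem[GS]{GS} J.~P.~C.~Greenlees and G.~Stevenson, \emph{Morita theory and
singularity categories}, Adv. Math. \textbf{365} (2020); arXiv:1702.07957.

\bibitem[HS]{HS} M.~Hovey and N.~P.~Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[IM]{IM} S.~O.~Ivanov and R.~Mikhailov, \emph{On discrete homology of a
free pro-$p$-group}, Compos. Math. \textbf{154} (2018), 2195--2204.

\bibitem[KN]{KN} B.~Keller and P.~Nicol\'as, \emph{Weight structures and simple
dg modules for positive dg algebras}, Int. Math. Res. Not. (2013), 1028--1078.

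\bibitem[KS]{KS} A.~Kuznetsov and E.~Shinder, \emph{Homologically
finite-dimensional objects in triangulated categories}, Selecta Math.
\textbf{31} (2025).

\bibitem[N]{N} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's
techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996),
205--236.

\bibitem[PW]{PW} T.~Peirce and J.~Williamson, \emph{Duality in tensor-triangular
geometry via proxy-smallness}, arXiv:2510.24415.

\bibitem[Pr]{Pr} S.~B.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math.
Soc. \textbf{152} (1970), 39--60.

\end{thebibliography}

\end{document}
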